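\documentclass[onecolumn,amsmath,amssymb,aps,prd,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\def\d{\mathrm{d}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\ve{\varepsilon}
\def\nn{\nonumber}
\newcommand*{\vct}[1]{\boldsymbol{#1}}

\begin{document}

\title{Nonlinear Memory in the Dissipation of Angular Momentum\\ at Fifth Post-Minkowskian Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mechanical angular momentum lost in black hole scattering is known through $\cO(G^4)$, and up to that order only the linear gravitational memory contributes to it.
We show that the nonlinear memory contributes at $\cO(G^5)$.
We compute the part of this contribution that is quadratic in radiation in closed form, for arbitrary masses and velocities.
It contains the leading term at low velocity and all its integer post-Newtonian corrections.
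Although of four-loop order, it reduces to two moments of the two-loop graviton spectrum.
One is known, and we derive the other from recursion relations.
As a consequence, the mechanical loss and the Bondi flux in the intrinsic frame, which agree through $\cO(G^4)$, differ at $\cO(G^5)$.
We do not compute the dynamical $\cO(G^5)$ loss, nor a tail correction to our result of relative order $v^5$.
\end{abstract}

\maketitle

\section{Introduction}

The post-Minkowskian (PM) expansion describes the scattering of two black holes (BHs) order by order in $G$ and exactly in the velocity.
Scattering amplitudes and worldline methods, such as worldline quantum field theory (WQFT)~\cite{Mogull}, have brought the impulse and the radiated energy to 5PM order~\cite{Driesse,FivePM}.

The loss of angular momentum lags behind.
It was found at 2PM order in Ref.~\cite{Damour} and at 3PM order in Refs.~\cite{Manohar,DHRV}.
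Jakobsen and Stoldt~\cite{JS} obtained these results in WQFT from the change of the impact parameter, which they split into a dynamical part and a static part due to zero-frequency gravitons.
At 4PM order, Heissenberg~\cite{Heissenberg} computed the terms quadratic in radiation.
The full 4PM result was completed recently~\cite{BEJSY,GHMR} and has been extended to spinning bodies~\cite{Spin}.

The static part is governed by the gravitational memory.
The contribution of the linear memory is known to all orders in terms of the impulses~\cite{DHR,BEJSY}.
The nonlinear memory~\cite{Christodoulou,Thorne}, which is sourced by the emitted gravitons, cannot be obtained from the impulses.
It was expected to enter at 4PM order~\cite{JS}, but there its contribution vanishes by symmetry~\cite{HR,BEJSY}.
To our knowledge, no nonvanishing contribution of it to the angular momentum has been computed exactly in the velocity.
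The closest results are boundary terms at fifth and sixth post-Newtonian (PN) order~\cite{PRY,Brunello}.

In this paper we compute the first such contribution, which is of 5PM order.
Our starting point is the balance law of Riva, Vernizzi and Wong~\cite{RVW}, which we write as an impact parameter kick.
We reduce its 5PM nonlinear term to two moments of the $\cO(G^3)$ spectrum, up to a tail term with the opposite parity in the velocity.
One moment follows from the memory multipoles of Ref.~\cite{GGHP}.
The other has a logarithmic weight and involves all multipoles, and we compute it here.
The result is Eq.~\eqref{eq:main}, with the functions \eqref{eq:G} and \eqref{eq:H}.
It is one sector of the 5PM loss, not the whole of it.

In Sec.~\ref{sec:memory} we express the static loss through the memory to all orders, and in Sec.~\ref{sec:static} we expand it to 5PM order.
Sections~\ref{sec:integrand} and~\ref{sec:integrals} contain the two-loop integrand and its integration.
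Results and checks follow in Sec.~\ref{sec:results}, and we conclude in Sec.~\ref{sec:conclusions}.

The signature is $(+,-,-,-)$ and the speed of light is one.

\section{Loss of Angular Momentum from the Memory}
\label{sec:memory}

The BHs are spinless, with initial momenta $p_i^\mu=m_iv_i^\mu$ and worldline offsets $b_i^\mu$.
Primes denote final values, and $\Delta$ is the final minus the initial value.
We use $M=m_1+m_2$, $\mu=m_1m_2/M$, $E^2=(p_1+p_2)^2$ and
\begin{align}
\gamma=v_1\cdot v_2=\cosh\eta\ ,\qquad s=\sinh\eta\ ,\qquad \sigma=2\gamma^2-1\ .
\end{align}
The part of $b_2^\mu-b_1^\mu$ orthogonal to both velocities is $b\,\hat b^\mu$.
The translation-invariant angular momentum built from $L^{\mu\nu}=2\sum_i b_i^{[\mu}p_i^{\nu]}$ is $L=|\vct p|\,b$, where $|\vct p|=m_1m_2s/E$ is the center-of-mass (CoM) momentum.
We write $\d N$ for the number of gravitons emitted with momentum $k^\mu$.

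We adopt the standard definition of the mechanical charges~\cite{VV,RVW} (see also Refs.~\cite{CWWY,JP}).
At early or late retarded time $u$, they are the Bondi charges in a frame where the shear $C_{AB}$ vanishes at that time.
As usual, we assume that there is no incoming radiation and that the final mass aspect is that of two free bodies, $\sum_i m_i/(v_i'\cdot n)^3$, with $n^\mu=(1,\vct n)$.

Start in the canonical frame, where $C_{AB}(-\infty)=0$.
We call the change of the charges in this frame the dynamical part.
The final shear is the memory, $C_{AB}(+\infty)=-2\nabla_{\langle A}\nabla_{B\rangle}f$, with
\begin{align}\label{eq:f}
f(n)=-2G\Big[\sum_j\big(p_j'\cdot n\,\log (v_j'\cdot n)-p_j\cdot n\,\log (v_j\cdot n)\big)
+\int\d N\,k\cdot n\,\log\frac{k\cdot n}{k^0}\Big]\ .
\end{align}
This is the usual memory formula~\cite{Thorne}, because on the sphere $\nabla_{\langle A}\nabla_{B\rangle}[p\cdot n\log(p\cdot n)]=p_{\langle A}p_{B\rangle}/(p\cdot n)$.
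Momentum conservation makes $f$ homogeneous of degree one in $n^\mu$.
The supertranslation $u\to u+f$ removes the final shear, and its effect on the final charges is the static part.

A supertranslation changes each Lorentz charge by the supermomentum of the corresponding Lorentz variation of $f$~\cite{CWWY,RVW}.
The final supermomentum is $\sum_i\hat f(p_i')$, where
\begin{align}
\hat f(p)=\oint\frac{\d\Omega}{4\pi}\,\frac{(p^2)^2f(n)}{(p\cdot n)^3}\ .
\end{align}
The map $f\mapsto\hat f$ is Lorentz covariant, so the variation can be moved onto $p^\mu$.
The change of $L^{\mu\nu}$ is then a shift of each offset by $\partial\hat f/\partial p_\mu$, evaluated at $p_i'$.
The sign is fixed by translations, for which $f=a\cdot n$ and $\hat f=a\cdot p$.

We evaluate $\hat f$ in the rest frame of $p^\mu=mv^\mu$.
There $k\cdot n$ is uniformly distributed between $0$ and $2v\cdot k$, and $v_j\cdot n$ between the two values $\exp(\pm\,\text{arccosh}\,v\cdot v_j)$.
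Up to terms linear in $p^\mu$,
\begin{align}
\hat f=-2G\Big[m\sum_jm_j\big(F(v\cdot v_j')-F(v\cdot v_j)\big)+\int\d N\,p\cdot k\,\log (v\cdot k)\Big]\ ,
\qquad F(\gamma)=\frac{\sigma\eta}{2s}\ .
\end{align}
A common translation and shifts along $v_i'^\mu$ do not affect $L'$.
Dropping them and writing $\dot F=\d F/\d\gamma$, we obtain
\begin{align}\label{eq:kick}
\Delta b^\mu_{i,\rm stat}=-2G\sum_j\big[p_j'^\mu\dot F(v_i'\cdot v_j')-p_j^\mu\dot F(v_i'\cdot v_j)\big]
-2G\int\d N\,k^\mu\log (v_i'\cdot k)\ .
\end{align}

The sum is the known linear memory term.
At leading order it gives $\Delta b_1^\mu=\frac G2\mathcal I\,\Delta p_1^\mu$, where $\mathcal I=4[\dot F(\gamma)-\dot F(1)]$ is Damour's function, in agreement with Refs.~\cite{Damour,JS}.
The integral is the nonlinear memory term.
By reflection symmetry in the scattering plane its transverse part points along $\hat b'^\mu$.
Therefore, to all orders in $G$,
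\begin{align}\label{eq:exact}
\Delta L=\Delta L_{\rm dyn}+\Delta L_{\rm lin}+\Delta L_{\rm nl}\ ,\qquad
\Delta L_{\rm nl}=2G|\vct p'|\int\d N\,k_{b'}\log\frac{v_1'\cdot k}{v_2'\cdot k}\ ,
\end{align}
where $k_{b'}=-\hat b'\cdot k$ is the spatial component of $k^\mu$ along $\hat b'^\mu$.

The intrinsic frame~\cite{VV} is reached, in the CoM frame, by keeping only the incoming terms of Eq.~\eqref{eq:f}.
For equal masses there is no recoil, so its flux can be compared with Eq.~\eqref{eq:exact} without choosing an origin.
The omitted massive terms then shift the offsets along $v_1'^\mu$ and $v_2'^\mu$ only.
Hence
\begin{align}\label{eq:intrinsic}
\Delta L-\Delta L_{\rm intrinsic}=\Delta L_{\rm nl}\qquad(m_1=m_2)\ .
\end{align}

Two independent observations confirm the sign and normalization of $\Delta L_{\rm nl}$.
First, in de Donder gauge the outgoing gravitons produce the linearized field $\delta g_{\mu\nu}=-4G\int\d N\,k_\mu k_\nu/(k\cdot x)$ inside the future light cone.
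This field is pure gauge (compare Ref.~\cite{SahooSen}), and the inertial coordinates are $x^\mu-2G\int\d N\,k^\mu\log (k\cdot x)$.
On the outgoing worldlines this is the last term of Eq.~\eqref{eq:kick}, plus a common drift.

Second, at low relative velocity $\vct v'$, Eq.~\eqref{eq:kick} gives $\Delta\vct L_{\rm nl}=2G\mu\int\d N\,k^0(\vct n\times\vct v')(\vct n\cdot\vct v')$.
The quadrupole flux is $\frac25G\epsilon_{ijk}U_{ja}\dot U_{ka}$.
Here $U_{ij}=\ddot I_{ij}+\frac52e_{ij}+\dots$, where $I_{ij}$ is the source quadrupole and $e_{ij}(u)$ is the moment $n_{\langle i}n_{j\rangle}$ of the energy radiated before $u$.
The memory is thus nonlocal in the flux only through the total derivative of $G\epsilon_{ijk}e_{ja}\ddot I_{ka}$.
Since $\ddot I_{ka}\to2\mu v'_{\langle k}v'_{a\rangle}$, the final value of this quantity is $\Delta\vct L_{\rm nl}$.

\section{Static Loss of Angular Momentum at 5PM Order}
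\label{sec:static}

From now on we refer the spectrum $\d N=\d N^{(3)}+\d N^{(4)}+\dots$ to the averages of the initial and final velocities, and to the impact parameter orthogonal to them.
This changes $\gamma$ and $b$ only at relative order $G^2$.
Let $\omega_i=v_i\cdot k$ and $k_b=-\hat b\cdot k$ in these variables.

The tree-level amplitude is real, so $\d N^{(3)}$ is even in $k_b$.
This is why Eq.~\eqref{eq:exact} vanishes at $\cO(G^4)$.
The part of $\d N^{(4)}$ that is odd in $k_b$ comes only from rescattering of the emitted graviton, and contains only half-odd PN orders~\cite[Secs.~II and III]{Heissenberg}.
The weight $k_b\log(\omega_1/\omega_2)$ is symmetric under exchange of the BHs.
Mass polynomiality therefore allows us to define a tail function $\cT(\gamma)$, along with a bracket $\langle X\rangle$, by
\begin{align}
\int\d N^{(4)}\,k_b\log\frac{\omega_1}{\omega_2}=\frac{G^4m_1^2m_2^2M}{b^4}\,\cT\ ,
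\qquad
\int\d N^{(3)}X=\frac{G^3m_1^2m_2^2}{b^3}\,\langle X\rangle\ .
\end{align}

The rest of the 5PM term arises because the final vectors are rotated away from the averaged ones.
With $Q=2Gm_1m_2\sigma/(bs)$ the 1PM impulse, to first order in $Q$ we have
\begin{align}\label{eq:rotation}
v_1'\cdot k=\omega_1-\frac{Qk_b}{2m_1}\ ,\qquad
v_2'\cdot k=\omega_2+\frac{Qk_b}{2m_2}\ ,\qquad
k_{b'}=k_b-\frac{Q\,\vct p_1\cdot\vct k}{2|\vct p|^2}\ ,
\end{align}
where in the CoM frame
\begin{align}
\vct p_1\cdot\vct k=\frac{m_1m_2}{E^2}\big[(m_1+\gamma m_2)\omega_2-(m_2+\gamma m_1)\omega_1\big]\ .
\end{align}
We introduce three functions of $\gamma$,
\begin{align}
\cE=\langle\omega_1\rangle\ ,\qquad
\cG=\Big\langle\omega_1\log\frac{\omega_1}{\omega_2}\Big\rangle\ ,\qquad
\cH=\Big\langle\frac{k_b^2}{\omega_1}\Big\rangle\ ,
\end{align}
each of which is unchanged under $\omega_1\leftrightarrow\omega_2$.
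In the bracket of the integrand of Eq.~\eqref{eq:exact}, the rotation of $k_{b'}$ then gives $Q\cG/[2\mu(\gamma-1)]$, and that of the logarithm gives $-Q\cH/(2\mu)$.
For $\Delta(EL)_{\rm nl}=E'\Delta L_{\rm nl}$ we arrive at
\begin{align}\label{eq:main}
\Delta(EL)_{\rm nl}=\frac{2G^5m_1^3m_2^3M}{b^4}\Big[(2\gamma^2-1)\,\cN+s\,\cT\Big]+\cO(G^6)\ ,
\qquad
\cN=\frac{\cG}{\gamma-1}-\cH\ .
\end{align}

The term with $\cN$ involves one static and one dynamical radiative graviton, so it is quadratic in radiation.
It is odd in $s$ and, as we shall see, starts at $\cO(s)$.
The tail term $s\cT$ is even in $s$ and is at most $\cO(s^6)$.
To see this, note that the 1.5PN tail multiplies the quadrupole wave by a phase independent of direction.
An asymmetry in $k_b$ therefore first appears at 2PN order in the part of the spectrum odd under $\vct n\to-\vct n$, and at 2.5PN order in the even part.
The weight is even under $\vct n\to-\vct n$ up to corrections of relative order $s$, so both enter at relative order $s^5$.

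Heissenberg and Russo~\cite{HR} studied the integral in Eq.~\eqref{eq:exact} at $\cO(G^4)$, with incoming instead of outgoing vectors.
At that order the choice is immaterial.
At $\cO(G^5)$ it reverses the sign of $Q$ in Eq.~\eqref{eq:rotation}, so $\cN$ determines the corresponding term of their integral as well.

\section{The Two-Loop Integrand}
\label{sec:integrand}

We now compute $\cG$.
In this section and the next, bold vectors lie in the plane orthogonal to $v_1^\mu$ and $v_2^\mu$.
Let $q_1^\mu+q_2^\mu=k^\mu$ with $q_i\cdot v_i=0$, and define
\begin{gather}
a=\frac{\omega_1}s\ ,\qquad c=\frac{\omega_2}s\ ,\qquad x=\frac ac\ ,\qquad
\kappa^2=\vct k^2=2\gamma ac-a^2-c^2\ ,\nn\\
D_1=-q_1^2=\vct q_1^2+c^2\ ,\qquad D_2=-q_2^2=\vct q_2^2+a^2\ .
\end{gather}
Up to a phase and contact terms, the tree-level waveform is~\cite{Goldberger,Luna}
\begin{gather}
A^{\mu\nu}=\frac{(8\pi G)^{3/2}m_1m_2}{2s}\int\frac{\d^2\vct q_1}{(2\pi)^2}\,e^{i\vct q_1\cdot\vct b}\,
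\frac{4R^\mu R^\nu+2\gamma(R^\mu S^\nu+S^\mu R^\nu)+\frac\sigma2S^\mu S^\nu}{D_1D_2}\ ,\nn\\
R=\omega_1v_2-\omega_2v_1\ ,\qquad S=q_1-q_2+\frac{D_1}{\omega_1}v_1-\frac{D_2}{\omega_2}v_2\ .
\end{gather}
With $\phi$ the azimuth of $\vct k$, the spectrum is
\begin{align}
\d N^{(3)}=\frac{s\,\d a\,\d c\,\d\phi}{2(2\pi)^3}\Big(A^*_{\mu\nu}A^{\mu\nu}-\tfrac12|A^\mu{}_\mu|^2\Big)\ .
\end{align}

Bars denote the variables of the conjugate amplitude, with $\bar{\vct q}_1=\vct q_1-\vct q$.
The integrals at fixed $\vct q$ scale as $|\vct q|$, whose Fourier transform is $-1/(2\pi b^3)$.
We may thus set $|\vct q|=1$.
The required contractions are
\begin{gather}
R^2=-s^2\kappa^2\ ,\qquad R\cdot S=2s^2ac+(\gamma-x^{-1})D_1+(\gamma-x)D_2\ ,\nn\\
S\cdot\bar S=2\vct q^2-2(D_1+D_2+\bar D_1+\bar D_2)
+\frac1{s^2}\Big[\frac{D_1\bar D_1}{a^2}+\frac{D_2\bar D_2}{c^2}-\gamma\frac{D_1\bar D_2+D_2\bar D_1}{ac}\Big]\ ,
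\end{gather}
and $S^2$ follows from the last line at $\vct q=0$.

We generate the logarithm with a small exponent $\ve$, using a weight that is symmetric in the two BHs.
Terms related by $1\leftrightarrow2$ or by conjugation can then be identified.
Terms in which one of the two amplitudes has no propagator are scaleless.
This leaves
\begin{gather}
\cE+\ve\,\cG+\cO(\ve^2)=-\frac\pi2\int\d\Phi\;c\,(x^{1+\ve}+x^{-\ve})
\Big[\frac{N_H}{D_1D_2\bar D_1\bar D_2}+\frac{4N_Y}{D_1D_2\bar D_1}+\frac{2N_Z}{D_2\bar D_1}+\frac{2N_M}{D_1\bar D_1}\Big]\ ,\label{eq:master}\\
\int\d\Phi=\frac2{\pi^3}\int\d^2\vct q_1\int_0^\infty\!\d c\int_{ce^{-\eta}}^{ce^\eta}\!\d a\oint\frac{\d\phi}{2\pi}\ .\nn
\end{gather}
With $J=8\gamma s^2(\gamma a^2+\gamma c^2-ac)$, the numerators are
\begin{align}
N_H&=8s^4(a^4+c^4)+2J+\sigma^2\ ,\nn\\
N_Y&=4s^2c^2(x^2-1-2\gamma x^3)+2\sigma(1-2\gamma x)+\sigma(x^2-2)\bar D_2\ ,\nn\\
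N_Z&=-\frac{\gamma(J+\sigma^2)}{s^2ac}+\frac{\sigma(4\gamma^2-1)}{2s^2}\Big(\frac{D_1}{a^2}+\frac{\bar D_2}{c^2}\Big)+\frac{\sigma^3D_1\bar D_2}{8s^4a^2c^2}\ ,\nn\\
N_M&=\frac{J+\sigma^2+\frac\sigma2(1-2\gamma x)(D_2+\bar D_2)}{s^2c^2}+\frac{\sigma^2D_2\bar D_2}{8s^4c^4}\ .
\end{align}

\section{Recursion Relations and Integrals}
\label{sec:integrals}

We define three integral families,
\begin{align}
\big\{H_d,\,Y_d,\,Z_d\big\}(\alpha)=\int\d\Phi\;c^dx^\alpha
\Big\{\frac1{D_1D_2\bar D_1\bar D_2},\ \frac1{D_1D_2\bar D_1},\ \frac1{D_2\bar D_1}\Big\}\ ,
\end{align}
and write extra numerators in square brackets.
Power divergences are contact terms, and we remove them by analytic continuation in $d$.
Exchange of the BHs gives the reflection relations
\begin{align}\label{eq:reflect}
H_d(\alpha)=H_d(d-\alpha)\ ,\qquad Z_d(\alpha)=Z_d(d-\alpha)\ .
\end{align}
In terms of the three-vectors $\vec q_1=(\vct q_1,c)$ and $\vec q_2=(\vct q_2,a)$, the only integral we evaluate directly is the bubble
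\begin{align}\label{eq:bubble}
B_n(j,\bar\jmath)=\int\frac{\d^3\vec q_1}{\pi^3}\frac{|c|^{2n}}{D_1^j\bar D_1^{\bar\jmath}}
=\frac{\Gamma(n+\frac12)\Gamma(j+\bar\jmath-n-\frac32)\Gamma(n+\frac32-j)\Gamma(n+\frac32-\bar\jmath)}
{\pi^2\,\Gamma(j)\Gamma(\bar\jmath)\Gamma(2n+3-j-\bar\jmath)}\ .
\end{align}
We abbreviate $B_n=B_n(1,1)$, so that $B_0=1$, $B_1=-\frac18$ and $B_2=\frac3{128}$.

As $\eta\to0$ we have $D_2\to D_1$ and $\bar D_2\to\bar D_1$.
Each integral is odd in $\eta$ and starts with $2\eta$ times a bubble that does not depend on $\alpha$.
This fixes all integration constants in the five relations below.

\paragraph*{Removing a propagator.}
The average of $1/D_2$ over $\phi$ is $\rho^{-1/2}$, with $\rho=D_1^2+4D_1(a^2-\gamma ac)+4s^2a^2c^2$.
It obeys $D_1\partial_\gamma\rho^{-1/2}=2ac\,\partial_a(a\rho^{-1/2})$.
We integrate this against $a^{\alpha-1}$, using $\sqrt\rho=D_1\pm2sac$ at the endpoints $a=ce^{\pm\eta}$.
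For any function $g(\vec q_1)$ the result is
\begin{align}
\partial_\eta\int\d\Phi\,\frac{x^{\alpha-1}D_1\,g}{D_2}+2\alpha s\int\d\Phi\,\frac{x^\alpha c^2g}{D_2}
=2\cosh(\alpha\eta)\int\frac{\d^3\vec q_1}{\pi^3}\,|c|\,g\ .
\end{align}
The choices $g=c^{d-2}/(D_1\bar D_1)$ and $g=c^dD_1^{j-1}/\bar D_1$, with $j\ge1$, give
\begin{align}
2\alpha s\,Y_d(\alpha)&=2B_{(d-1)/2}\cosh(\alpha\eta)-\partial_\eta Z_{d-2}(\alpha-1)\ ,\label{eq:YfromZ}\\
Z_d[D_1^j](\alpha)&=-2(\alpha+1)\int_1^\gamma\d\gamma\,Z_{d+2}[D_1^{j-1}](\alpha+1)\ .\label{eq:Znum}
\end{align}

\paragraph*{Raising $\alpha$.}
The operator $\partial_a^2+a^{-1}\partial_a+\nabla^2_{\vct q_2}$ annihilates $1/D_2$.
We integrate it by parts against $a^{\alpha+2}\delta(k^2)\,\d^3\vec q_2$, where $k^2=\kappa^2-(\vct q_1+\vct q_2)^2$.
The three-dimensional derivatives with respect to $\vec q_2$ satisfy $|\nabla k^2|^2=4(s^2c^2-k^2)$ and $\nabla^2k^2=-6$, and $\partial_\gamma k^2=2ac$.
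For $I=Y_d$ or $I=Z_d$ this yields
\begin{align}\label{eq:raise}
2(\alpha+1)\,\partial_\gamma I(\alpha+1)=\big[\partial_\eta^2+2(\alpha+1)\gamma\partial_\gamma+(\alpha+1)^2\big]I(\alpha)\ .
\end{align}

\paragraph*{Raising $d$.}
In impact parameter space, $Z_d(\alpha)$ is proportional to $\int\d a\,\d c\,c^dx^\alpha K_0(ab)K_0(cb)\,W$, with $W=\theta(\kappa^2)J_0(\kappa b)$.
Bessel's equation gives $\partial_\gamma(\kappa^2\partial_\gamma W)=-(acb)^2W$.
The Fourier transform of $|\vct q|^{d+2}$ is $-(d+2)^2/b^2$ times that of $|\vct q|^d$.
Therefore
\begin{align}\label{eq:raised}
(d+2)^2Z_{d+2}(\alpha+1)=\partial_\gamma\big[2\gamma\,\partial_\gamma Z_d(\alpha)-\partial_\gamma Z_d(\alpha+1)-\partial_\gamma Z_d(\alpha-1)\big]\ .
\end{align}

\paragraph*{Removing the numerator $\bar D_2$.}
Take cylindrical coordinates about $\vct q$.
Combine the axial and radial coordinates of $\vec q_1$ and $-\vec q_2$ into points $w_1$ and $w_2$ of the upper half plane.
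Then $D_i=|w_i|^2$ and $\bar D_i=|w_i-1|^2$.
The ratio $k^2/(\text{Im}\,w_1\,\text{Im}\,w_2)$ depends only on the two angles and on the hyperbolic distance between the points.
Hence $\d\Phi$ is $(\text{Im}\,w_1\,\text{Im}\,w_2)^2$ times a M\"obius-invariant measure.

Under the flow $\dot w_i=w_i(w_i-1)$, the logarithms of $\text{Im}\,w_i$, $D_i$ and $\bar D_i$ change at the rates $D_i-\bar D_i$, $D_i-\bar D_i-1$ and $D_i-\bar D_i+1$.
An integral with propagator powers $n_i$ and $\bar n_i$ thus vanishes when we insert
\begin{align}
(d-\alpha+2-n_1-\bar n_1)(D_1-\bar D_1)+(\alpha+2-n_2-\bar n_2)(D_2-\bar D_2)+n_1+n_2-\bar n_1-\bar n_2\ .
\end{align}
We apply this to $Y_1$ and to $Z_{-3}[D_1]$.
With Eq.~\eqref{eq:Znum}, it gives
\begin{align}
Y_1[\bar D_2](\alpha)&=V(\alpha)-\frac18\int_{e^{-\eta}}^{e^\eta}\!\d x\,x^\alpha\ ,\qquad
V(\alpha)=\frac{Y_1(\alpha)+(1-\alpha)Z_1(\alpha)}{1+\alpha}\ ,\label{eq:V}\\
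Z_{-3}[D_1\bar D_2](\alpha)&=\int_1^\gamma\!\d\gamma\,\Big[2Z_{-1}(\alpha+1)-4(\alpha+1)(\alpha+2)\int_1^\gamma\!\d\gamma\,Z_1(\alpha+2)\Big]\ .\label{eq:Zdouble}
\end{align}

\paragraph*{The family $H_d$.}
Set $c=\lambda/\cosh\zeta_1$ and $a=\lambda/\cosh\zeta_2$ with $\zeta_2=\zeta_1+\eta$, and let $\vct\ell=\vct q_1+\lambda\tanh\zeta_1\,\vct k/\kappa$.
Then
\begin{align}
D_i=\vct\ell^2+\lambda^2-2\lambda\frac{\vct\ell\cdot\vct k}{\kappa}\tanh\zeta_i\ ,\qquad
s\,\d a\,\d c=(sac)^2\,\frac{\d\lambda\,\d\zeta_1}{\lambda^3}\ .
\end{align}
At fixed $\lambda$, $\zeta_1$, $\phi$ and $\vct\ell$, one finds $\partial_\eta[sac/(D_1D_2)]=a^2/D_2^2$ and $s\,\partial_\eta\log x=x-\gamma$.
After exchanging the BHs in the second term, this gives
\begin{align}
\partial_\eta[sH_d(\alpha)]=\alpha\big[H_d(\alpha+1)-\gamma H_d(\alpha)\big]+2Y_d[\bar D_1^{-1}](d-\alpha-1)\ .
\end{align}
To remove the squared propagator, expand $\rho^{-1/2}$ in $c^2/D_1\le1$.
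The series converges for small $\eta$, which suffices by analyticity.
Equation~\eqref{eq:bubble} implies $4B_n(j,2)=(2n-2j+1)[B_{n-1}(j,1)-B_{n-1}(j-1,1)]$, and every term has $2n-2j+1=d-2$.
Hence
\begin{align}\label{eq:HDE}
\partial_\eta[sH_d(\alpha)]=\alpha\big[H_d(\alpha+1)-\gamma H_d(\alpha)\big]+\frac{d-2}2\,(Y_{d-2}-Z_{d-2})(d-\alpha-1)\ .
\end{align}
In the same way, $B_n(n+2,1)=B_n(n,1)$ shows that $Y_{-1}=Z_{-1}[D_1]$.
Subtracting the reflected version of Eq.~\eqref{eq:HDE} eliminates the derivative:
\begin{align}\label{eq:Halg}
\alpha H_d(\alpha+1)+(d-2\alpha)\gamma H_d(\alpha)-(d-\alpha)H_d(\alpha-1)
=\frac{d-2}2\big[Y_{d-2}(\alpha-1)-Y_{d-2}(d-\alpha-1)\big]\ .
\end{align}

We now solve these relations through $\cO(\ve)$.
Besides $\eta$, the solution contains three transcendental functions,
\begin{gather}
l=\log\frac{\gamma+1}2\ ,\qquad \Lambda=\eta^2+4\,\text{Li}_2\Big(\frac{1-\gamma}2\Big)\ ,\nn\\
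\Theta=\int_0^\eta l\,\d\eta=\frac{\eta^2}2-2\eta\log2+2\,\text{Li}_2(-e^{-\eta})+\frac{\pi^2}6\ .
\end{gather}
The steps are as follows.
\begin{enumerate}
\item Put $\alpha=-1+\ve$ in Eq.~\eqref{eq:raise} and use $Z_{-1}(-1+\ve)=Z_{-1}(-\ve)$.
At order $\ve^0$ this gives $Z_{-1}(0)=2\eta$.
At order $\ve$ it gives $\partial_\eta^2\partial_\alpha Z_{-1}(0)=4\tanh(\eta/2)$.
Thus $Z_{-1}(\ve)=2\eta+4\ve\Theta+\cO(\ve^2)$.
\item Equations~\eqref{eq:reflect}, \eqref{eq:raise} and \eqref{eq:raised} generate the other $Z_d$.
\item Equation~\eqref{eq:YfromZ} gives $Y_d(n+\ve)$ for integers $n\ge1$.
For $n=0$ we differentiate it and use Eq.~\eqref{eq:raise}, obtaining
\begin{align*}
\partial_\eta[sY_d(\ve)]=\big(\gamma\partial_\gamma+\tfrac\ve2\big)Z_{d-2}(\ve-1)-\partial_\gamma Z_{d-2}(\ve)+B_{(d-1)/2}\sinh(\ve\eta)\ .
\end{align*}
\item At each order in $\ve$, Eq.~\eqref{eq:HDE} gives $H_d(\ve)$ by one integration.
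Equation~\eqref{eq:Halg} at $\alpha=1+\ve$, and for $d=5$ also at $\alpha=2+\ve$, then gives $H_3(1+\ve)$ and $H_5(1+\ve)$ with the help of Eq.~\eqref{eq:reflect}.
\end{enumerate}
The results are listed in Table~\ref{tab:integrals}.

\begin{table}[t]
\small
\renewcommand{\arraystretch}{1.65}
$\begin{array}{l|l|l}
\hline\hline
I(n)&I_0&I_1\\ \hline
Z_{-1}(0)&2\eta&4\Theta\\
Z_{-1}(1)&s+\gamma\eta&2\gamma\Theta+2sl+\gamma\eta-s\\
Z_1(1)&-sy^2&(2+r-2l/r)/s\\
Z_1(2)&-\frac\eta4&-\frac\Theta2-\frac{5\eta}8+s\big(y+\frac{y^2}2\big)\\
Z_1(3)&\frac{s-3\gamma\eta}8&-\frac{3\gamma\Theta}4+\frac{sl}4-\frac{17\gamma\eta}{16}+s\big(\frac{77}{48}-y-\frac{y^2}6\big)\\
Z_3(4)&\frac{3\eta}{64}&\frac{3\Theta}{32}+\frac{39\eta}{256}-\frac{s(20y+11y^2+10y^3+10y^4)}{96}\\ \hline
sY_1(0)&2l&\Lambda\\
sY_1(1)&\gamma-1&s\eta-2l-\gamma+1\\
sY_1(2)&\frac{(\gamma-1)(2\gamma+1)}2-\frac{s\eta}4&-\frac{s\Theta}2-\gamma l+\big(\gamma-\frac18\big)s\eta-\frac{(\gamma-1)(2\gamma+3)}4\\
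sY_1(3)&\frac{(\gamma-1)(32\gamma^2+17\gamma-7)}{24}-\frac{3\gamma s\eta}8&
-\frac{3\gamma s\Theta}4-\frac{15\gamma^2-7}{12}l+\frac{64\gamma^2-15\gamma-16}{48}s\eta-\frac{(\gamma-1)(64\gamma^2+103\gamma-17)}{144}\\
sY_3(0)&-\frac l4-\frac r2+\frac{3r^2}{16}&-\frac\Lambda8+\frac{5+4z-12z^2}8l-\frac{17-24z+12y-36y^2}{32}\\
sY_3(1)&-\frac{\gamma+4y-12y^2}8&-\frac{s\eta}8+(z+3z^2)l+\frac{\gamma-12z-4y}8\\
sY_3(2)&-\frac{\sigma+4y-12y^2}{16}&-\frac{\gamma s\eta}8-\frac{z+3z^2}2l+\frac{\sigma+24z+20y-36y^2}{32}\\
sY_3(3)&-\frac{4\gamma^3-3\gamma-1}{24}&-\frac{4\gamma^2-1}{24}s\eta+\frac l{12}+\frac{8\gamma^3-6\gamma+13-12y-36y^2}{144}\\
sY_3(4)&\frac{3s\eta}{64}-\frac{8\gamma^4-8\gamma^2-\gamma+1}{32}&
\frac{3s\Theta}{32}+\frac{\gamma l}{16}-\frac{64\gamma^3-32\gamma-31}{256}s\eta+\frac{24\gamma^4-24\gamma^2-41\gamma+15+40y+24y^2}{384}\\ \hline
sH_1(0)&2l&\Lambda-l^2\\
sH_3(0)&\frac{\gamma-1}2-\frac l4&-\frac{\Lambda-l^2}8+\frac{9+2y}8l-\frac{s\eta}2+\frac{\gamma-1+r}4\\
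sH_3(1)&\frac{yl+r}2&z\big[\frac{\Lambda+l^2}4+\big(\frac52-y\big)l-\frac{s\eta}2\big]+\frac12-y\\
sH_5(0)&\frac{3l}{64}-\frac{\gamma^3-1}8&
\frac{3(\Lambda-l^2)}{128}+\frac{2\gamma^2+1}{16}s\eta-\frac{71+12y+4y^2}{256}l-\frac{12\gamma^3+8\gamma+32-57y-64y^2-60y^3}{384}\\
sH_5(1)&-\frac{(y+y^2)l}{16}-\frac{8\gamma^2+4-y-16y^2-60y^3}{96}&
\frac{z^2}{576}\big[-18(\gamma-2)(\Lambda+l^2)+12(4\gamma^3-8\gamma^2+8\gamma-7)s\eta\\
&&\qquad-6(7\gamma-32-36y+44y^2+120z)l-16\gamma^4+32\gamma^3\\
&&\qquad-42\gamma^2-159\gamma+699+432y-2800y^2+2640y^3\big]\\
\hline\hline
\end{array}$
\caption{The two-loop integrals, expanded as $I(n+\ve)=I_0+\ve I_1+\cO(\ve^2)$.
Here $y=1/(\gamma+1)$, $z=1/(\gamma-1)$ and $r=(\gamma-1)/(\gamma+1)$.}
\label{tab:integrals}
\end{table}

It remains to assemble Eq.~\eqref{eq:master}.
With the shorthand $I\{n\}=I(n+1+\ve)+I(n-\ve)$, it becomes
\begin{align}\label{eq:assemble}
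\cE+\ve\,\cG+\cO(\ve^2)=-\frac\pi2\,(\mathsf H+4\mathsf Y+2\mathsf Z+\mathsf M)\ ,
\end{align}
where
\begin{align}
\mathsf H&=16s^4H_5\{0\}+16\gamma s^2\big(2\gamma H_3\{0\}-H_3\{1\}\big)+\sigma^2H_1\{0\}\ ,\nn\\
\mathsf Y&=4s^2\big(Y_3\{2\}-Y_3\{0\}-2\gamma Y_3\{3\}\big)+2\sigma\big(Y_1\{0\}-2\gamma Y_1\{1\}\big)+\sigma\big(V\{2\}-2V\{0\}\big)\ ,\nn\\
\mathsf Z&=8\gamma^2\big(Z_1\{0\}-2\gamma Z_1\{1\}\big)-\frac{\gamma\sigma^2}{s^2}Z_{-1}\{-1\}
+\frac{\sigma(4\gamma^2-1)}{s^2}Z_{-1}[D_1]\{-2\}+\frac{\sigma^3}{8s^4}Z_{-3}[D_1\bar D_2]\{-2\}\ .
\end{align}
Equations~\eqref{eq:Znum} and \eqref{eq:Zdouble} give the two integrals with numerators,
\begin{align}
Z_{-1}[D_1]\{-2\}&=\tfrac12(s-\gamma\eta)+\ve\big[sl-\gamma\Theta+(2-\tfrac74\gamma)\eta+(\tfrac{11}4-6y)s\big]\ ,\nn\\
Z_{-3}[D_1\bar D_2]\{-2\}&=8(1+\ve)(\gamma\eta-s)+16\ve(\gamma\Theta-sl)\ .
\end{align}

The term $\mathsf M$ collects $N_M$ and the elementary integral in Eq.~\eqref{eq:V}.
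Up to tadpoles, averaging $N_M$ over $\phi$ replaces $D_2$ and $\bar D_2$ by $2c^2(\gamma x-1)$, and $D_2\bar D_2$ by $4c^4(\gamma x-1)^2-\kappa^2(1+2c^2)$.
Inserting $B_0$ and $B_1$, we find
\begin{align}
\mathsf M=\int_{e^{-\eta}}^{e^\eta}\!\d x\,(x^{1+\ve}+x^{-\ve})
\Big[&\,8s^2+\frac{33}4+\frac{11}{4s^2}+\frac1{16s^4}-\gamma x\Big(\frac32+\frac2{s^2}+\frac1{8s^4}\Big)\nn\\
&+x^2\Big(-\frac{3s^2}2+\frac14+\frac9{8s^2}+\frac1{16s^4}\Big)\Big]\ .
\end{align}

\section{Results in Gravity}
\label{sec:results}

The $\cO(\ve)$ term of Eq.~\eqref{eq:assemble} is
\begin{align}\label{eq:G}
\frac{\cG}\pi=\frac{g_1\Lambda+g_2\,l^2}{16s}+\frac{24g_3\Theta+g_4\,\eta}{192s^4}+\frac{2g_5\,l+g_6}{192s^3}\ ,
\end{align}
with the polynomials
\begin{align}
g_1&=35\gamma^4-60\gamma^3-150\gamma^2-76\gamma-5\ ,\nn\\
g_2&=-35\gamma^4-60\gamma^3-90\gamma^2-76\gamma-27\ ,\nn\\
g_3&=\gamma(2\gamma^2-3)(35\gamma^4-30\gamma^2+11)\ ,\nn\\
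g_4&=-1182\gamma^7-56\gamma^6+5505\gamma^5-276\gamma^4-7208\gamma^3-618\gamma^2+2697\gamma+949\ ,\nn\\
g_5&=1011\gamma^6+2452\gamma^5+771\gamma^4+3392\gamma^3+12665\gamma^2+13356\gamma+4945\ ,\nn\\
g_6&=-190\gamma^6-2652\gamma^5-6709\gamma^4+3204\gamma^3-6768\gamma^2+8921\gamma+4383\ .
\end{align}
The closest earlier computation is that of the nonlocal 4PM tail~\cite{Dlapa}, where the spectrum is weighted by the logarithm of the CoM frequency, also by means of a noninteger power.
The function $\cG$ is contained implicitly in the mass-ratio expansion of that quantity.
We have not compared with the ancillary data of that work.

For $\cH$ we use the memory multipoles $\mathcal F^{2m}$ in Eq.~(24) and Table~I of Ref.~\cite{GGHP}.
In the rest frame of the first BH, let $n_b$, $n_\parallel$ and $n_L$ be the components of $\vct n$ along the impact parameter, the relative velocity and the angular momentum.
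The results of that paper amount to
\begin{align}\label{eq:GGHP}
\langle\omega_1(n_b^2-n_\parallel^2)\rangle=\frac{\pi\mathcal F^{22}}{s^3}=\frac{8\pi}{105}s+\dots\ ,\qquad
\langle\omega_1(n_L^2-\tfrac13)\rangle=\frac{\pi\mathcal F^{20}}{s^3}=\frac{146\pi}{315}s+\dots\ .
\end{align}
The leading terms agree with the quadrupole formula, which confirms the normalization.
Thus $\cH=\cE/3+\pi(\mathcal F^{22}-\mathcal F^{20})/(2s^3)$, or
\begin{align}\label{eq:H}
\frac{\cH}\pi=\frac{h_1}{960s^5}+\frac{h_2\,l}{8s^3}+\frac{h_3\,\eta}{64s^6}\ ,
\end{align}
with
\begin{align}
h_1&=72158\gamma^7-94800\gamma^6-159803\gamma^5+202436\gamma^4+299338\gamma^3-453368\gamma^2+113432\gamma+24132\ ,\nn\\
h_2&=395\gamma^5-275\gamma^4-434\gamma^3+810\gamma^2-377\gamma-55\ ,\nn\\
h_3&=-3160\gamma^8+1720\gamma^7+9412\gamma^6-4548\gamma^5-12141\gamma^4+3328\gamma^3+7562\gamma^2-564\gamma-1844\ .
\end{align}

Equations~\eqref{eq:G} and \eqref{eq:H} determine the function $\cN$ in Eq.~\eqref{eq:main}.
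At low velocity,
\begin{align}\label{eq:PN}
\Delta(EL)^{\rm(5PM)}_{\rm nl}=\frac{2\pi G^5m_1^3m_2^3M}{b^4}\,(2\gamma^2-1)
\Big[-\frac8{105}s+\frac{29021}{30240}s^3-\frac{68005}{76032}s^5+\cO(s^6)\Big]\ ,
\end{align}
where the error includes the tail term.
The nonlinear memory therefore does contribute at 5PM order, and at low velocity it increases the loss.
By Eq.~\eqref{eq:intrinsic}, the identification of the mechanical loss with the flux in the intrinsic frame, used through 4PM order in Refs.~\cite{JS,BEJSY,GHMR}, fails at this order.
At high energy $\cN\simeq\frac{35\pi}8(1+2\log2)\gamma^2\log\gamma$, so $\cN$ changes sign as the velocity grows.

We have two checks of the two-loop calculation.
First, the $\cO(\ve^0)$ term of Eq.~\eqref{eq:assemble} is
\begin{align}
\frac\cE\pi={}&\frac{210\gamma^6-552\gamma^5+339\gamma^4-912\gamma^3+3148\gamma^2-3336\gamma+1151}{48s^3}\nn\\
&-\frac{35\gamma^4+60\gamma^3-150\gamma^2+76\gamma-5}{8s}\,l+\frac{g_3\,\eta}{16s^4}\ .
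\end{align}
This is exactly the radiated energy of Ref.~\cite{Herrmann}, which tests the integrand and all five relations.

Second, the poles of Eq.~\eqref{eq:G} at $s=0$ cancel, leaving
\begin{align}\label{eq:GPN}
\frac\cG\pi=\frac{29}{105}s^3+\frac{4001}{15120}s^5+\frac{1039169}{5322240}s^7+\cO(s^9)\ .
\end{align}
The first two coefficients can be found independently.
Expanding the logarithm and using the exchange symmetry gives
\begin{align}
\cG=\tfrac12s^2\langle\omega_1n_\parallel^2\rangle-\tfrac12(\gamma-1)^2\cE-\tfrac1{12}s^4\langle\omega_1n_\parallel^4\rangle+\cO(s^7)\ .
\end{align}
Equation~\eqref{eq:GGHP} yields $\langle\omega_1n_\parallel^2\rangle=\pi(\frac{58}{105}s+\frac{11987}{10080}s^3+\dots)$.
The quadrupole formula yields $\cE=\frac{37\pi}{15}s+\dots$ and $\langle\omega_1n_\parallel^4\rangle=\frac{187\pi}{720}s+\dots$.
These values reproduce both coefficients.

\section{Conclusions}
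\label{sec:conclusions}

We have shown that the nonlinear memory first changes the mechanical angular momentum of two spinless BHs at $\cO(G^5)$.
We obtained the quadratic-in-radiation part of this effect exactly in the velocity and the masses.
It arises because the radiation pattern is symmetric about the averaged trajectories, while the memory displaces the outgoing ones.
This is why two-loop integrals suffice.

Two ingredients of the full 5PM loss are still missing, since the linear memory term follows from Eq.~\eqref{eq:kick} and the known impulses.
The first is the tail function $\cT$, a three-loop integral whose PN expansion can be approached with the one-loop angular distribution of Ref.~\cite{BDDG}.
The second is the four-loop dynamical part.
We defined it as the change of the charges in the canonical frame, and we have not proved that it equals the dynamical region of dimensionally regulated WQFT at this order.
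A worldline calculation at 5PM order will have to account for the pure-gauge field described in Sec.~\ref{sec:memory}, which displaces the outgoing BHs by exactly the amount computed here.

\end{document}
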